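# Tracy–Widom fluctuations for the longest common increasing subsequence of random words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_{n,m}$ be the length of the longest common weakly increasing subsequence of $r\ge2$ independent uniform words of length $n$ on $m$ letters. Its limit law was known for fixed $m$. We prove that if $m\to\infty$ and $m=o(n^{1/4}/\log^3n)$, then $L_{n,m}$ has GUE Tracy–Widom fluctuations around $n/m+2\sqrt{n/r}$. We also show that this centering is correct up to $o(\sqrt n)$ whenever $m\to\infty$ and $m=o(\sqrt n/\log^6n)$. It follows that the Breton–Houdré limit theorem holds uniformly over a polynomial range of alphabet sizes.

## 1. Introduction

Fix $r\ge2$ and take $r$ independent words, each made of $n$ independent uniform letters from $\{1,\dots,m\}$. Let $L_{n,m}$ be the maximal length of a weakly increasing word that is a subsequence of all of them. For independent standard Brownian motions $B^a_i$, put
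$$
Z_m=\max_{0=t_0\le\dots\le t_m=1}\ \min_{1\le a\le r}E^a(t),\qquad 
E^a(t)=\sum_{i=1}^m\big(B_i^a(t_i)-B_i^a(t_{i-1})\big)-\frac1m\sum_{i=1}^mB_i^a(1).
$$

### Previous results

Breton and Houdré [BH2] proved that, for **fixed** $m$,
$$
\widehat L_{n,m}:=\frac{L_{n,m}-n/m}{\sqrt{n/m}}\Longrightarrow Z_m. \tag{1}
$$
They treat $r=2$ and note the extension to more words. The binary case is due to Houdré, Lember and Matzinger [HLM]. The strongest later result is by Deslandes and Houdré [DH], who found the limit for two words with arbitrary fixed letter distributions. Both [BH2] and [DH] ask whether $Z_m$ is connected with the largest eigenvalue of a random matrix.

Much more is known for a single word. Tracy–Widom limits for growing alphabets were obtained by Johansson [J] through the RSK correspondence, and by Breton and Houdré [BH1] through strong approximation. See [HK] for recent work on a single Markov word. For $r\ge2$, to my knowledge, neither a limit law for growing alphabets nor the large-$m$ law of $Z_m$ was known.

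### New results

Write $\mathrm{TW}$ for the GUE Tracy–Widom law.

**Theorem 1.** Let $m=m(n)\to\infty$.

(a) If $m=o(n^{1/4}/\log^3n)$, then
$$
\frac{L_{n,m}-n/m-2\sqrt{n/r}}{\sqrt{n/r}\;m^{-2/3}}\Longrightarrow \mathrm{TW}.
$$

(b) If $m=o(n^{1/2}/\log^6n)$, then
$$
L_{n,m}=\frac nm+2\sqrt{\frac nr}+O_{\mathbb P}\big(n^{1/2}m^{-2/3}+n^{1/6}m^{2/3}\log^4n\big).
$$
In particular, $(L_{n,m}-n/m)/\sqrt n\to2/\sqrt r$ in probability.

(c) The exponent $1/2$ in (b) is optimal: if $m/\sqrt n\to\infty$, then $(L_{n,m}-n/m)/\sqrt n\to0$ in probability.

The first corollary answers the random-matrix question asymptotically. It also makes (1) uniform in $m$, on the scale of the fluctuations.

**Corollary 2.** As $m\to\infty$, $m^{1/6}(\sqrt r\,Z_m-2\sqrt m)\Rightarrow\mathrm{TW}$. Moreover, if $2\le m_n=o(n^{1/4}/\log^3n)$ and $d_L$ is the Lévy distance between laws, then
$$
\max_{2\le m\le m_n}d_L\big(m^{1/6}\widehat L_{n,m},\,m^{1/6}Z_m\big)\longrightarrow0 .
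$$

**Corollary 3.** Let the $r$ independent words have i.i.d. letters, with laws that may depend on $n$ and on the word. Suppose that $k$ given letters have probability $p$ in every word, and that the other $m-k$ letters have probability at most $(1-g)p$ in every word, where $0<g\le1$. Put $N=nkp$. If
$$
k,N\to\infty,\qquad k=o(N^{1/4}/\log^3N),\qquad (m-k)g^{-1}\log n=o(\sqrt N\,k^{-2/3}),
$$
then the limit in Theorem 1(a) holds with $(N,k)$ in place of $(n,m)$ in the centering and scaling.

Up to logarithms, the two error terms in (b) cross at $m=n^{1/4}$. I do not prove that the range in (a) is optimal.

### Method

As in [DH], we describe a common subsequence by the positions at which it changes letter in each word. If these positions were the same in all words, the average of the $r$ noises collected would be a Brownian last passage energy divided by $\sqrt r$. In fact the positions are offset from one another, and the offsets depend on the noise. We handle this in three steps.

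1. We impose the constraint on the offsets by Lagrange multipliers and apply Gordon's min–max inequality. The resulting upper bound remains valid when an auxiliary random potential is added to the model.
2. With that potential present, a letter-by-letter Lindeberg replacement gives a matching lower bound. Convexity in the strength of the potential then removes it.
3. We use the last letters of the alphabet to make all $r$ words run out at nearly the same moment.

The passage to Brownian motions by strong approximation follows [BM, BH1].

## 2. Tools

Let $G_i$ be independent standard Brownian motions, and put
$$
G(t)=\sum_{i=1}^k\big(G_i(t_i)-G_i(t_{i-1})\big),\qquad M_k=\max_{0=t_0\le\dots\le t_k=k}G(t).
$$
The variable $M_k/\sqrt k$ has the law of the largest eigenvalue of a $k\times k$ GUE matrix [B, GTW]. By [TW] and the moment bounds of [LR],
$$
k^{-1/3}(M_k-2k)\Rightarrow\mathrm{TW},\qquad \mathbb E(M_k-2k)^2\le Ck^{2/3}. \tag{2}
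$$

We also use the theorem of Komlós, Major and Tusnády [KMT]. A rate-one Poisson process $N$ and a Brownian motion $B$ can be coupled so that, for $T\ge2$ and $x>0$,
$$
\mathbb P\Big(\sup_{u\le T}|N(u)-u-B(u)|>C\log T+x\Big)\le Ce^{-x/C}. \tag{3}
$$

The next lemma is Gordon's inequality [G] with means. When $j$ takes a single value, it is the Sudakov–Fernique inequality. The *variogram* of a process $X$ is the function $\mathbb E(X_\pi-X_{\pi'})^2$.

**Lemma 4.** Let $(X_{ij})$ and $(Y_{ij})$ be finite centered Gaussian arrays. Suppose that the variogram of $X$ is at most that of $Y$, with equality for pairs having the same first index. Then for all constants $f_{ij}$,
$$
\mathbb E\max_i\min_j(f_{ij}+X_{ij})\le \mathbb E\max_i\min_j(f_{ij}+Y_{ij}).
$$

*Proof.* Take $X$ and $Y$ independent, and let $F(v)=\beta^{-1}\log\sum_i(\sum_je^{-\beta v_{ij}})^{-1}$. The Hessian of $F$ has zero row sums, and $\partial_{ij}\partial_{i'j'}F\le0$ for $i\ne i'$. Gaussian integration by parts gives
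$$
\frac d{ds}\mathbb EF(f+\sqrt{1-s}X+\sqrt sY)=-\frac14\sum_{\pi\neq\pi'}\big[\mathbb E(Y_\pi-Y_{\pi'})^2-\mathbb E(X_\pi-X_{\pi'})^2\big]\,\mathbb E\,\partial_\pi\partial_{\pi'}F\ge0 .
$$
Let $\beta\to\infty$. ∎

We need a non-Gaussian variant, in the spirit of Chatterjee [C] and Nourdin, Peccati and Viens [NPV].

**Lemma 5.** Let $\xi$ be a standard Gaussian vector. Let $u_\pi$, $1\le\pi\le N$, be bounded Lipschitz vector fields, and put $X_\pi=\langle u_\pi(\xi),\xi\rangle$. Let $Y,Y'$ be centered Gaussian vectors, with $\xi,Y,Y'$ independent. Set
$$
\Theta=\max_{\pi,\pi'}\Big(\mathbb E(Y_\pi-Y_{\pi'})^2-\mathbb E(Y'_\pi-Y'_{\pi'})^2-\langle u_\pi-u_{\pi'},\nabla X_\pi-\nabla X_{\pi'}\rangle\Big)_+ .
$$
Then for all constants $f_\pi$,
$$
\mathbb E\max(f+Y)\le \mathbb E\max(f+X+Y')+\sqrt{\mathbb E\Theta\,\log N}+\mathbb E\max_\pi|\operatorname{div}u_\pi| .
$$

*Proof.* Let $F(v)=\beta^{-1}\log\sum_\pi e^{\beta v_\pi}$ and $p=\nabla F$, both evaluated at $f+\sqrt s(X+Y')+\sqrt{1-s}\,Y$. We have
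$$
\mathbb E[p_\pi X_\pi]=\mathbb E\big[p_\pi\operatorname{div}u_\pi+\langle u_\pi,\nabla_\xi p_\pi\rangle\big],\qquad \partial_{\pi'}p_\pi=\beta(p_\pi\mathbb 1_{\pi=\pi'}-p_\pi p_{\pi'}).
$$
Integrating by parts in $Y$ and $Y'$ as well gives
$$
\frac d{ds}\mathbb EF=\frac1{2\sqrt s}\mathbb E\sum_\pi p_\pi\operatorname{div}u_\pi-\frac\beta4\,\mathbb E\sum_{\pi,\pi'}p_\pi p_{\pi'}\Theta_{\pi\pi'},
$$
where $\Theta_{\pi\pi'}$ is the expression inside the positive part defining $\Theta$. Integrate in $s$, use $0\le F-\max\le\beta^{-1}\log N$, and optimize over $\beta$. ∎

To apply these lemmas to $z\vee\max(\cdots)$, we add a *null index*. It has mean $z$, and all its random terms are zero.

**Lemma 6.** Let the intervals $J,J'$ be obtained from $I,I'$ by shifting the left endpoints by $p,p'$ and the right endpoints by $q,q'$. If $\big||J|-|I|\big|\le\theta|I|+b$ with $0\le\theta\le1$ and $b\ge0$, then
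$$
\big||J\setminus J'|-|I\setminus I'|\big|\le\theta|I\setminus I'|+b+|p-p'|+|q-q'|.
$$

*Proof.* Apply the identity $|(s,t]\setminus(s',t']|=\min\{t-s,\ (t-t')_++(s'-s)_+\}$ to both pairs of intervals. ∎

## 3. A Brownian model

Set
$$
\rho=m/\sqrt n,\qquad \varepsilon=\rho^{1/3},\qquad\Lambda=\log n,\qquad\eta=\Lambda^2\varepsilon,\qquad\gamma=\Lambda^2\varepsilon^4 .
$$
The hypothesis of Theorem 1(b) says that $\eta\to0$. That of Theorem 1(a) says that $\eta m^{1/3}\to0$.

In Sections 3–7, $n$ is large and $\eta$ is small. Constants depend only on $r$ unless stated otherwise. We often use $1/n\le\rho^2$, $\rho\eta^2\le\gamma\le\varepsilon^2$, and
$$
\rho\Lambda\sqrt u\le\varepsilon^2u+\gamma\qquad(u\ge0). \tag{4}
$$

For $v\in\mathbb R^r$, let $|v|$ be its Euclidean norm, $\bar v$ the mean of its coordinates, and $v^\perp=v-\bar v\mathbf 1$. Put $c(\kappa)=\sqrt{1/r+\kappa^2}$. Then $|\mathbf 1/r+\alpha|=c(|\alpha|)$ whenever $\alpha\perp\mathbf 1$.

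For an $r$-tuple $B$ of independent Brownian motions and $y\in\mathbb R_+^r$, write $B(y)=(B^a(y^a))_a$. Call $B$ *regular* if
$$
|B^a(u)-B^a(u')|\le\Lambda\sqrt{|u-u'|+1/n}\qquad\text{for all }a\text{ and all }u,u'\in[0,rm+1]. \tag{5}
$$
By (4), regularity implies
$$
\rho|B(y)-B(y')|\le C(\varepsilon^2|y-y'|+\gamma). \tag{6}
$$
A union bound on the grid $n^{-1}\mathbb Z$ shows that regularity fails with probability $O(n^{-p})$ for every $p$. Every error that we need to bound on such a failure event has $L^2$ norm at most $n^C$, uniformly in $z$. By Cauchy–Schwarz, these events contribute negligibly to expectations.

### Paths

Let $B_1,\dots,B_m$ be independent $r$-tuples, and let $1\le k\le m$. A *$k$-path* is a coordinatewise nondecreasing sequence $0=x_0,x_1,\dots,x_k$ in $(n^{-1}\mathbb Z)^r$ with $\bar x_k=k$. Write
$$
t_i=\bar x_i,\qquad d_i=x_i^\perp,\qquad I_i=(t_{i-1},t_i],\qquad I_i^a=(x^a_{i-1},x_i^a],
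$$
$$
b_i=B_i(x_i)-B_i(x_{i-1}),\qquad S(x)=\sum_{i=1}^kb_i\in\mathbb R^r .
$$
The path is *balanced* if, for every $i$ such that $B_i$ is regular,
$$
|d_i-d_{i-1}+\rho b_i^\perp|\le\rho\eta^2. \tag{7}
$$
This models the requirement that the letter $i$ be used equally often in every word.

### Constructing a balanced step

Cover $[0,rm]$ by consecutive cells of length $\varepsilon^4$, starting at $0$. Let $\widetilde B$ interpolate an $r$-tuple $B$ linearly on each cell, and let $\xi$ be the derivative of $\widetilde B$. If $B$ is regular, then
$$
|\widetilde B^a-B^a|\le C\Lambda\varepsilon^2,\qquad\rho|\xi^a|\le C\Lambda\varepsilon\le\tfrac14, \tag{8}
$$
and so (6) also holds for $\widetilde B$.

Fix a smooth $\chi:\mathbb R\to(-\frac12,\frac12)$ that satisfies $0<\chi'\le1$ and equals the identity on $[-\frac14,\frac14]$. Take $0\le y\in(n^{-1}\mathbb Z)^r$ and $t\in(rn)^{-1}\mathbb Z$ with $\bar y\le t\le m$. There are unique $e\ge y$ and $\tau\ge0$ such that
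$$
\bar e=t,\qquad\int_{y^a}^{e^a}\big(1+\chi(\rho\xi^a(u))\big)\,du=\tau\quad\text{for all }a. \tag{9}
$$
Indeed, the second condition makes each $e^a$ continuous and strictly increasing in $\tau$.

Round each coordinate of $e$ up or down to $n^{-1}\mathbb Z$, by a fixed rule that preserves the mean. Call the result $x=\mathrm{Step}_B(y,t)$. Then $x\ge y$. If $B$ is regular, then
$$
e-y+\rho\big(\widetilde B(e)-\widetilde B(y)\big)=\tau\mathbf 1,\qquad x-y+\rho\big(B(x)-B(y)\big)=\tau\mathbf 1+O(\rho\Lambda\varepsilon^2). \tag{10}
$$
Hence every partition $0=t_0\le\dots\le t_k=k$ in $(rn)^{-1}\mathbb Z$ gives a balanced path, through $x_i=\mathrm{Step}_{B_i}(x_{i-1},t_i)$.

### The main comparison

For $\alpha\perp\mathbf 1$, put
$$
U_k(\alpha)=\max_{x\text{ balanced}}\big(\bar S+\langle\alpha,S\rangle\big),\qquad R_k(\kappa)=1+\kappa\sqrt k+k\eta(\eta+\kappa).
$$

**Theorem 7.** For $\kappa=|\alpha|\le2$ and all $z\in\mathbb R$,
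$$
\big|\mathbb E[z\vee U_k(\alpha)]-\mathbb E[z\vee c(\kappa)M_k]\big|\le CR_k(\kappa).
$$

To prove this we add an auxiliary potential. Let $W_i^a$ be new independent two-sided Brownian motions. Set
$$
W_i(d)=\sum_aW_i^a(d^a),\qquad V(x)=\sum_{i=1}^kW_i(d_{i-1}).
$$
The variogram of $W_i$ is $\|d-d'\|_1$.

**Proposition 8.** For $0\le\kappa\le2$, $\lambda\ge0$ and all $z$,
$$
\mathbb E\Big[z\vee\max_{\rm balanced}(\bar S+\kappa|S^\perp|+\lambda V)\Big]\le \mathbb E[z\vee c(\kappa)M_k]+C_\lambda R_k(\kappa).
$$

**Proposition 9.** There is $\lambda_0=\lambda_0(r)>0$ such that, for $\kappa=|\alpha|\le2$ and all $z$,
$$
\mathbb E\Big[z\vee\max_{\rm balanced}(\bar S+\langle\alpha,S\rangle+\lambda_0V)\Big]\ge \mathbb E[z\vee c(\kappa)M_k]-CR_k(\kappa).
$$

*Proof of Theorem 7.* The function
$$
\psi(\lambda)=\mathbb E\Big[z\vee\max_{\rm balanced}(\bar S+\langle\alpha,S\rangle+\lambda V)\Big]
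$$
is convex, so $\psi(0)\ge2\psi(\lambda_0)-\psi(2\lambda_0)$. Proposition 9 bounds $\psi(\lambda_0)$ from below. Proposition 8 bounds both $\psi(0)$ and $\psi(2\lambda_0)$ from above. ∎

## 4. Proof of Proposition 8

Constants in this section may depend on $\lambda$.

**Step 1: multipliers.** If all $B_i$ are regular, (6) and (7) show that every balanced path satisfies
$$
|d_i-d_{i-1}|\le C_1(\varepsilon^2|I_i|+\gamma)\qquad\text{for all }i. \tag{11}
$$
Call paths satisfying (11) *tame*. They form a deterministic finite set.

Let $\alpha,\sigma_1,\dots,\sigma_k\perp\mathbf 1$, with $|\alpha|\le\kappa$ and $|\sigma_i|\le\varepsilon$. Put $v_i=\mathbf 1/r+\alpha+\sigma_i$ and
$$
\mathcal X=\sum_i\langle v_i,b_i\rangle+\lambda V(x),\qquad f=\rho^{-1}\sum_i\langle\sigma_i,d_i-d_{i-1}\rangle .
$$
By (7), when all $B_i$ are regular,
$$
\max_{\rm balanced}(\bar S+\kappa|S^\perp|+\lambda V)\le\max_{x\text{ tame},\,\alpha}\ \min_\sigma\,(f+\mathcal X)+k\varepsilon\eta^2. \tag{12}
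$$

**Step 2: Gordon's inequality.** Let $H$ be a new $r$-tuple of Brownian motions, and define
$$
\mathcal H=\sum_i\langle v_i,H(x_i)-H(x_{i-1})\rangle-\overline{H(k\mathbf 1)} .
$$
Consider two indices $(x,\alpha,\sigma)$ and $(x',\alpha',\sigma')$. The variogram of $\sum_i\langle v_i,b_i\rangle$ minus that of $\mathcal H$ equals
$$
2\sum_a\sum_{i\ne j}v_i^av_j'^a\,|I_i^a\cap I_j'^a|.
$$
This vanishes if $x=x'$. In general, since $2vv'\le v^2+v'^2$, it is at most
$$
\sum_{a,i}\Big((v_i^a)^2|I_i^a\setminus I_i'^a|+(v_i'^a)^2|I_i'^a\setminus I_i^a|\Big).
$$
Let $D=\sum_i|I_i\triangle I_i'|$, which is the variogram of $G$. By Lemma 6 and (11), the variogram of $\mathcal X$ exceeds that of $\mathcal H$ by at most
$$
c_1^2D+C\sum_i|d_i-d_i'|+C\gamma k\,\mathbb 1_{x\ne x'},\qquad\text{where }c_1^2=c(\kappa+\varepsilon)^2(1+C_1\varepsilon^2).
$$
For the null index, (11) gives
$$
\operatorname{Var}\mathcal X\le c_1^2k+C\sum_i|d_i|+C\gamma k.
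$$

Take independent standard Gaussians $\zeta_x$, and put
$$
\mathcal Z(x)=C_2\Big(\sum_{i=1}^kW_i(d_i)+\sqrt{\gamma k}\,\zeta_x\Big)
$$
with $C_2$ large. Lemma 4 lets us replace $\mathcal X$ in (12) by the independent sum $\mathcal H+c_1G(t)+\mathcal Z(x)$. We apply the lemma to finite nets of $\alpha$ and $\sigma$ and then pass to the limit.

The minimum over $\sigma$ is now explicit. Put
$$
j_i=d_i+\rho H(x_i)^\perp,\qquad \mathrm{TV}(x)=\sum_i|j_i-j_{i-1}|.
$$
Since $\varepsilon/\rho=\varepsilon^{-2}$,
$$
\min_\sigma(f+\mathcal H)=-\varepsilon^{-2}\mathrm{TV}(x)+\langle\alpha,H(k\mathbf 1)\rangle+\langle\mathbf 1/r+\alpha,\,H(x_k)-H(k\mathbf 1)\rangle .
$$
The maximum of the second term has expectation at most $C\kappa\sqrt k$. Tame paths have $|d_k|\le C\varepsilon^2k$, so for regular $H$ the third term is at most $C\eta\sqrt k\le C(1+\eta^2k)$. It remains to bound
$$
\mathbb E\Big[z\vee\max_{x\text{ tame}}\big(c_1G(t)+\mathcal Z(x)-\varepsilon^{-2}\mathrm{TV}(x)\big)\Big] \tag{13}
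$$
conditionally on a regular $H$.

**Step 3: chaining.** For each power of two $K$ with $1\le K\le k$, let
$$
x^{(K)}=(x_K,x_{2K},\dots,x_{\lfloor k/K\rfloor K}).
$$
Take independent standard Gaussians $\zeta_{K,\cdot}$, and put
$$
Q(x)=\mathrm{TV}(x)+\gamma k,\qquad \mathcal T(x)=\sqrt{Q(x)}\sum_K\sqrt K\,\zeta_{K,x^{(K)}} .
$$
We claim that
$$
\text{the variogram of }\mathcal Z\text{ is at most }C\text{ times that of }\varepsilon G+\mathcal T. \tag{14}
$$

Let $x\ne x'$, and let $K$ be the largest power of two with $x^{(K)}\ne x'^{(K)}$. The variogram of $\mathcal T$ is then at least $K(Q(x)+Q(x'))$. The two paths agree at every index that is a multiple of $2K$. Therefore
$$
\sum_i|j_i-j_i'|\le2K\big(\mathrm{TV}(x)+\mathrm{TV}(x')\big),\qquad\sum_i|t_i-t_i'|\le KD .
$$
To see the second inequality, set $\iota(u)=i$ for $u\in I_i$. Then $\sum_i|t_i-t_i'|=\int_0^k|\iota-\iota'|$. The integrand is at most $2K$, and it is nonzero on a set of measure $D/2$.

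Regularity of $H$ gives
$$
|d_i-d_i'|\le|j_i-j_i'|+C\rho\Lambda\big(|t_i-t_i'|^{1/2}+|d_i-d_i'|^{1/2}+n^{-1/2}\big).
$$
Use (4) to absorb the term containing $|d_i-d_i'|^{1/2}$. Then sum over $i$, apply Cauchy–Schwarz, and use (4) with $u=D/(kK)$:
$$
\sum_i|d_i-d_i'|\le 2\sum_i|j_i-j'_i|+C\rho\Lambda\sqrt{kKD}+C\gamma k\le C\varepsilon^2D+CK\big(Q(x)+Q(x')\big).
$$
This proves (14) for two paths.

For the null index, note that
$$
|d_i|\le\mathrm{TV}(x)+C\rho\Lambda\sqrt k\le C(Q(x)+\varepsilon^2).
$$
Hence $\operatorname{Var}\mathcal Z(x)\le Ck(Q(x)+\varepsilon^2)$, whereas $\operatorname{Var}G(t)=k$ and $\operatorname{Var}\mathcal T(x)\ge kQ(x)/2$. This completes the proof of (14).

By the Sudakov–Fernique inequality, we may replace $c_1G+\mathcal Z$ in (13) by $c_2G+C\mathcal T$, where $c_2^2=c_1^2+C\varepsilon^2$.

Let $\Xi=\sum_K\sqrt K\max|\zeta_{K,\cdot}|$. There are at most $C\Lambda$ values of $K$, and $x^{(K)}$ takes at most $\exp(C\Lambda k/K)$ values. So $\mathbb E\Xi^2\le C\Lambda^3k$. For every $x$,
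$$
C\mathcal T(x)-\varepsilon^{-2}\mathrm{TV}(x)\le C\sqrt{Q(x)}\,\Xi-\varepsilon^{-2}Q(x)+\varepsilon^{-2}\gamma k\le C'\varepsilon^2\Xi^2+\Lambda^2\varepsilon^2k .
$$
Thus (13) is at most $\mathbb E[z\vee c_2M_k]+C\eta^2k$. Finally, $|c_2-c(\kappa)|\le C\varepsilon(\varepsilon+\kappa)$ and $\mathbb E|M_k|\le Ck$, which gives the proposition. ∎

## 5. Proof of Proposition 9

Put $w=\mathbf 1/r+\alpha$.

**Step 1: differentiating a step.** The derivative $\xi$ of $\widetilde B$ is a standard Gaussian vector in the finite-dimensional subspace of $(L^2)^r$ consisting of functions constant on cells. Let $\Pi$ denote averaging over cells.

For fixed $(y,t)$, let $e=e(\xi)$ solve (9). Put $J^a=(y^a,e^a]$ and
$$
u=(w^a\Pi\mathbb 1_{J^a})_a,\qquad X=\langle u,\xi\rangle=\langle w,\widetilde B(e)-\widetilde B(y)\rangle .
$$
The integrands in (9) lie in $[\frac12,\frac32]$ and are Lipschitz in $\xi$. So $e$ and $u$ are bounded Lipschitz functions of $\xi$.

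If $t=\bar y$, then $u=0$. Otherwise $e^a$ is strictly decreasing in the value of $\xi^a$ on the cell immediately to the right of $y^a$. Hence, almost surely, no $e^a$ is a cell boundary. Differentiating (9) gives
$$
de=-\rho\,\mathsf M\Big(\int_{J^a}\chi'(\rho\xi^a)\,d\xi^a\Big)_a,
$$
where
$$
\mathsf M=\operatorname{diag}(\mu)-\frac{\mu\mu^T}{\sum_a\mu^a},\qquad\mu^a=\frac1{1+\chi(\rho\xi^a(e^a))}.
$$
The matrix $\mathsf M$ is bounded and symmetric, and $\mathsf M\mathbf 1=0$. Also
$$
du^a=w^a\varepsilon^{-4}\,\mathbb 1_{\text{cell of }e^a}\,de^a.
$$
Taking the trace gives $|\operatorname{div}u|\le C\rho$.

When $B$ is regular, $\chi'(\rho\xi^a)=1$, and so
$$
\nabla X=\big((w^a+\sigma^a)\Pi\mathbb 1_{J^a}\big)_a,\qquad\sigma=-\rho\,\mathsf M\big(w^a\xi^a(e^a)\big)_a. \tag{15}
$$
By (8), $|\sigma|\le C\eta$. Since $\sigma\perp\mathbf 1$, we have $|\langle w,\sigma\rangle|=|\langle\alpha,\sigma\rangle|\le C\kappa\eta$.

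**Step 2: comparing two steps.** Let $B$ be regular, and take two pairs $(y,t)$ and $(y',t')$. Put
$$
I=(\bar y,t],\qquad I'=(\bar y',t'],\qquad \Delta=|I\triangle I'|,\qquad \delta=|y^\perp-y'^\perp|.
$$
By (10), $e^\perp=y^\perp-\rho(\widetilde B(e)-\widetilde B(y))^\perp$. We claim that
$$
\big||J^a|-|I|\big|\le C(\varepsilon^2|I|+\gamma),\qquad|e^\perp-e'^\perp|\le C(\delta+\varepsilon^2\Delta+\gamma). \tag{16}
$$
By (6) and $|e-y|\le r|I|$, we have $|e^\perp-y^\perp|\le C(\varepsilon^2|I|+\gamma)$. This gives the first bound. It also gives the second when $I\cap I'=\emptyset$, because then $\Delta=|I|+|I'|$.

If the intervals meet, then $\Delta=|\bar y-\bar y'|+|t-t'|$. Apply (6) to the pairs $(y,y')$ and $(e,e')$:
$$
|e^\perp-e'^\perp|\le\delta+C\varepsilon^2\big(\Delta+\delta+|e^\perp-e'^\perp|\big)+C\gamma .
$$
Since $\varepsilon$ is small, (16) follows.

Removing $\Pi$ changes the inner product below by $O(\varepsilon^4)$. So (15), (16) and Lemma 6 give
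$$
\begin{aligned}
\langle u-u',\nabla X-\nabla X'\rangle
&=\sum_aw^a\Big[(w^a+\sigma^a)|J^a\setminus J'^a|+(w^a+\sigma'^a)|J'^a\setminus J^a|\Big]+O(\varepsilon^4)\\
&\ge(|w|^2-C\kappa\eta)\Delta-C(\delta+\varepsilon^2\Delta+\gamma)\\
&\ge c_-^2\Delta-\lambda_0^2\delta-C\gamma .
\end{aligned} \tag{17}
$$
Here $c_-^2=c(\kappa)^2-C\eta(\eta+\kappa)>0$, and $\lambda_0$ depends only on $r$. The same calculation gives $\langle u,\nabla X\rangle\ge c_-^2|I|-C\gamma$, which covers the null index.

**Step 3: replacing one letter at a time.** For a partition $t$ of $[0,k]$ in $(rn)^{-1}\mathbb Z$, construct the balanced path $x_l=\mathrm{Step}_{B_l}(x_{l-1},t_l)$. For $0\le i\le k$, put
$$
\mathcal U_i=z\vee\max_t\Big\{\sum_{l\le i}\big(\langle w,b_l\rangle+\lambda_0W_l(d_{l-1})\big)+c_-\sum_{l>i}\big(G_l(t_l)-G_l(t_{l-1})\big)\Big\}.
$$

Fix $i\ge1$, and condition on everything except $B_i$, $W_i$ and $G_i$. For each possible value $s$ of $t_{i-1}$, choose the earlier breakpoints so as to maximize the sum over $l<i$. Call the resulting position $y(s)$.

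For each possible pair $\pi=(s,t)$ of values of $(t_{i-1},t_i)$, let $f_\pi$ be that maximal sum plus the maximal sum over $l>i$. Then
$$
\mathcal U_{i-1}=z\vee\max_\pi(f_\pi+Y_\pi),\qquad Y_\pi=c_-\big(G_i(t)-G_i(s)\big).
$$
Let $X_\pi$ be the variable of Step 1 for the pair $(y(s),t)$ and the tuple $B_i$. Let $Y'_\pi=\lambda_0W_i(y(s)^\perp)$. If $B_i$ is regular, (5) and (8) give
$$
\mathcal U_i\ge z\vee\max_\pi(f_\pi+X_\pi+Y_\pi')-C\Lambda\varepsilon^2.
$$

Apply Lemma 5. There are at most $n^C$ indices, and (17) gives $\mathbb E\Theta\le C\gamma$. Hence
$$
\mathbb E\,\mathcal U_{i-1}\le \mathbb E\,\mathcal U_i+C\big(\sqrt{\gamma\Lambda}+\rho+\Lambda\varepsilon^2\big)\le \mathbb E\,\mathcal U_i+C\eta^2 .
$$
Summing over $i$ gives $\mathbb E\,\mathcal U_k\ge\mathbb E\,\mathcal U_0-Ck\eta^2$.

The left side of Proposition 9 is at least $\mathbb E\,\mathcal U_k$. Restricting $M_k$ to grid partitions costs at most $Ck\Lambda/\sqrt n\le Ck\eta^2$ in expectation, so $\mathbb E\,\mathcal U_0\ge \mathbb E[z\vee c_-M_k]-Ck\eta^2$. Replacing $c_-$ by $c(\kappa)$ costs at most $Ck\eta(\eta+\kappa)$. ∎

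## 6. Making the words end together

Theorem 7 controls the average $\bar S$. To obtain a common subsequence, we also need $S^\perp$ to be small. Put $\omega_k=\eta+k^{-1/3}$, so that $R_k(\kappa)\le Ck\omega_k(\omega_k+\kappa)$.

We have $\mathbb E|U-z|=2\mathbb E[z\vee U]-z-\mathbb EU$. Theorem 7, its limit as $z\to-\infty$, and (2) therefore give
$$
\mathbb E\big|U_k(\alpha)-2kc(|\alpha|)\big|\le Ck\omega_k(\omega_k+|\alpha|)\qquad(|\alpha|\le2). \tag{18}
$$

**Lemma 10.** Let $\kappa=|\alpha|\le1$ and $A=1+\kappa/\omega_k$. Let $S=S(x)$, where $x$ attains $U_k(\alpha)$. Then
$$
\mathbb E\Big|S^\perp-\frac{2k\alpha}{c(\kappa)}\Big|\le C\sqrt A\,k\omega_k,\qquad \mathbb E\Big|\bar S-\frac{2k}{\sqrt r}\Big|\le CA^2k\omega_k^2 .
$$
If $\alpha=0$, then also $\mathbb E|S^\perp|\le C(k\eta+\sqrt k)$.

*Proof.* For a unit vector $\theta\perp\mathbf 1$ and $0<s\le1$,
$$
s\langle\theta,S\rangle\le U_k(\alpha+s\theta)-U_k(\alpha).
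$$
The function $\alpha\mapsto c(|\alpha|)$ has gradient $\alpha/c(|\alpha|)$ and bounded Hessian. So by (18),
$$
\mathbb E\big\langle\theta,\,S-2k\alpha/c(\kappa)\big\rangle_+\le Ck\omega_k(\omega_k+\kappa+s)/s+Cks .
$$
Take $s=\omega_k\sqrt A/3\le1$, and let $\pm\theta$ run over an orthonormal basis of $\mathbf 1^\perp$. This proves the first bound.

The second bound follows from the first, from (18), and from the identity
$$
\bar S=\big(U_k(\alpha)-2kc(\kappa)\big)-\big\langle\alpha,\,S-2k\alpha/c(\kappa)\big\rangle+\frac{2k}{rc(\kappa)}.
$$
The last term here is $2k/\sqrt r+O(k\kappa^2)$.

For $\alpha=0$, put $s=\eta+k^{-1/2}$. Proposition 8 and Theorem 7 give
$$
s\,\mathbb E|S^\perp|\le \mathbb E\max_{\rm balanced}(\bar S+s|S^\perp|)-\mathbb EU_k(0)\le Cks^2+CR_k(s)\le C'ks^2 .\qquad∎
$$

Let $\Omega_n$ be the event that the inequality in (5) holds on $[0,2rm+1]$ for all of $B_1,\dots,B_m$. Its probability tends to one.

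**Proposition 11.** Let $\ell=2^p$ satisfy $2\le\ell\le m/2$ and $m\eta+\sqrt m=O(\ell\omega_\ell)$. Put $k_0=m-\ell+1$. There is a random $m$-path, balanced on $\Omega_n$, such that
$$
\Big|\bar S-U_{k_0}(0)-\frac{2(m-k_0)}{\sqrt r}\Big|+|S^\perp|=O_{\mathbb P}(\ell^{1/3}+\ell\eta^2).
$$

*Proof.* Split the letters into consecutive blocks of sizes $k_0$ and $k_j=2^{-j}\ell$, $1\le j\le p$.

Each block starts at the endpoint $y$ of the preceding one. It uses the shifted motions $B_i^a(y^a+\cdot)-B_i^a(y^a)$ of its own letters. Given the past, these are independent standard Brownian motions. On $\Omega_n$ they are regular. In block $j$ we take a path attaining $U_{k_j}(\alpha_j)$, and we call its vector $S_j$. The concatenation of these paths is balanced on $\Omega_n$.

It remains to choose the $\alpha_j$. Take $\alpha_0=0$ and $q_0=S_0^\perp$. For $j\ge1$, put
$$
q'_{j-1}=q_{j-1}\mathbb 1\{|q_{j-1}|\le k_j\}.
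$$
Choose $\alpha_j$ with $|\alpha_j|\le1$ and $2k_j\alpha_j/c(|\alpha_j|)=-q'_{j-1}$. This is possible because $2/c(1)\ge1$, and it gives $|\alpha_j|\le|q_{j-1}|/k_j$. Set $q_j=q'_{j-1}+S_j^\perp$.

Let $A_j=1+|q_{j-1}|/(k_j\omega_{k_j})$. The last assertion of Lemma 10 and the hypothesis on $\ell$ give $\mathbb EA_1=O(1)$. The first assertion gives
$$
\mathbb E\big[|q_j|\,\big|\,\text{past}\big]\le C\sqrt{A_j}\,k_j\omega_{k_j},
$$
and hence $\mathbb EA_{j+1}\le1+C\sqrt{\mathbb EA_j}$. It follows that $\max_j\mathbb EA_j=O(1)$ and $\mathbb E|q_p|=O(1)$.

Put
$$
Y_j=|\bar S_j-2k_j/\sqrt r|+|q_{j-1}-q'_{j-1}|.
$$
The quantity in the proposition is at most $|q_p|+\sum_{j\ge1}Y_j$. Since $|q_{j-1}-q'_{j-1}|\le|q_{j-1}|^2/k_j$, Lemma 10 gives
$$
\mathbb E[Y_j\mid\text{past}]\le CA_j^2k_j\omega_{k_j}^2.
$$
By conditional Jensen,
$$
\mathbb E\Big(\sum_jY_j\Big)^{1/2}\le\sum_j\mathbb E\sqrt{Y_j}\le C\sum_j\sqrt{k_j}\,\omega_{k_j}\,\mathbb EA_j=O(\ell^{1/6}+\eta\sqrt\ell).
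$$
Markov's inequality finishes the proof. ∎

## 7. Proof of Theorem 1(a) and (b)

**Poisson words.** Let $N_i^a$ be independent Poisson processes of rate $\rho^{-2}$. Form word $a$ by reading the points of $N^a_1,\dots,N_m^a$ in $[0,m]$ in order, writing the letter $i$ for each point of $N_i^a$. This gives independent uniform words with Poisson$(n)$ lengths. Let $\widetilde L$ be the length of their longest common weakly increasing subsequence.

By (3) and scaling, we can couple these processes with the $B_i^a$ so that, with probability tending to one,
$$
\big|\rho N_i^a(0,u]-u/\rho-B_i^a(u)\big|\le\rho\Lambda^2\qquad\text{for all }a,\ i\text{ and }u\le2rm+1. \tag{19}
$$
We work on the intersection of this event with $\Omega_n$. Note that $\rho\Lambda^2\le\Lambda\varepsilon^2=o(\eta^2)$.

**From subsequences to paths.** Suppose that an optimal subsequence contains $\nu_i$ copies of the letter $i$. Embedding it greedily gives $0=x_0\le\dots\le x_m\le m\mathbf 1$ with $N_i^a(x_{i-1}^a,x_i^a]=\nu_i$ for all $a$ and $i$. Round these positions down to $n^{-1}\mathbb Z$. By (19) and (5),
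$$
x_i-x_{i-1}+\rho b_i=\rho^2\nu_i\mathbf 1+O(\rho^2\Lambda^2).
$$
Now replace $x_m$ by $\mathrm{Step}_{B_m}(x_m,m)$. By (10), this adds $\tau\mathbf 1+O(\rho\Lambda\varepsilon^2)$ to the equation for $i=m$, with $\tau\ge0$. The result is a balanced $m$-path. Averaging over coordinates and summing over $i$ gives
$$
\rho\widetilde L\le m/\rho+U_m(0)+m\eta^2. \tag{20}
$$

**From paths to subsequences.** For a balanced $m$-path, (7) and (19) give
$$
\rho N_i^a(I_i^a)=|I_i|/\rho+\bar b_i+O(\eta^2)\qquad\text{for every }a.
$$
Select $\min_aN_i^a(I_i^a)$ copies of the letter $i$ in each interval $I_i^a$. Then delete every letter whose position exceeds $m$ in some word.

By (19) and (5), $\rho N_i^a(J)\le2|J|/\rho+C\rho\Lambda^2$ for every interval $J\subset[0,rm]$. So $\rho$ times the number of deleted letters is at most $C(|d_m|/\rho+m\eta^2)$. Summing (7) gives $|d_m|/\rho\le|S^\perp|+m\eta^2$. Therefore
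$$
\rho\widetilde L\ge m/\rho+\bar S-C|S^\perp|-Cm\eta^2. \tag{21}
$$

Combining (20), (21) and Proposition 11, we obtain
$$
U_{k_0}(0)-\frac{2k_0}{\sqrt r}-O_{\mathbb P}(\ell^{1/3}+m\eta^2)\ \le\ \rho\Big(\widetilde L-\frac nm-2\sqrt{\frac nr}\Big)\ \le\ U_m(0)-\frac{2m}{\sqrt r}+m\eta^2. \tag{22}
$$

**Part (b) for Poisson words.** Take $\ell\asymp m$. By (18), both outer expressions in (22) are $O_{\mathbb P}(m^{1/3}+m\eta^2)$. Dividing by $\rho$ gives the stated error.

**Part (a) for Poisson words.** Now $\eta m^{1/3}\to0$. Take $\ell$ with $\ell^{2/3}\asymp m\eta+\sqrt m$. Then $\ell=o(m)$, and the error terms in (22) are $o_{\mathbb P}(m^{1/3})$.

For $k\in\{k_0,m\}$, put $\widehat U_k=k^{-1/3}(\sqrt r\,U_k(0)-2k)$. Since $R_k(0)=o(k^{1/3})$, Theorem 7 and (2) give
$$
\mathbb E[z\vee\widehat U_k]\to\mathbb E[z\vee\mathrm{TW}]\qquad\text{for every }z.
$$
These functions of $z$ are convex, and their right derivatives are the distribution functions. Hence $\widehat U_k\Rightarrow\mathrm{TW}$.

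After division by $m^{1/3}/\sqrt r$, both outer expressions in (22) therefore converge in law to $\mathrm{TW}$. So does the middle one. This is (a), because $m^{1/3}/(\rho\sqrt r)=\sqrt{n/r}\,m^{-2/3}$.

**Words of fixed length.** Put $n_\pm=n\pm\lceil m^{1/6}\sqrt n\rceil$. Since $m\to\infty$, with probability tending to one a Poisson$(n_-)$ variable is at most $n$ and a Poisson$(n_+)$ variable is at least $n$. By monotonicity in the word lengths, $L_{n,m}$ can then be sandwiched between the two Poisson versions.

Replacing $n$ by $n_\pm$ changes the scale by a factor $1+o(1)$. It changes the centering by
$$
O(\sqrt n\,m^{-5/6}+m^{1/6})=o(\sqrt n\,m^{-2/3}).
$$
This proves (a) and (b). The same argument covers words with random lengths $n+O_{\mathbb P}(\sqrt n)$. ∎

## 8. The remaining statements

**Proof of Theorem 1(c).** Fix $\delta>0$ and put $\nu=\lceil\delta\sqrt n\rceil$. There are $\binom{\nu+m-1}\nu$ weakly increasing words of length $\nu$. Hence
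$$
\mathbb P(L_{n,m}\ge\nu)\le\binom{\nu+m-1}{\nu}\Big[\binom n\nu m^{-\nu}\Big]^r\le\Big[\frac{e(\nu+m)}\nu\Big(\frac{en}{m\nu}\Big)^r\Big]^\nu .
$$
The last bracket is $O((\sqrt n/m)^{r-1})$, which tends to $0$. So $L_{n,m}=o_{\mathbb P}(\sqrt n)$. Also $n/m=o(\sqrt n)$. ∎

**Proof of Corollary 2.** For completeness, we first prove (1) for general $r$ and fixed $m$.

For a partition $t$ of $[0,1]$, count the letters $i$ in positions $(nt_{i-1},nt_i]$ of word $a$, and sum over $i$. Write this sum as $n/m+\sqrt{n/m}\,E_n^a(t)$. By Donsker's theorem and Skorokhod representation, we may assume that the normalized letter counts converge uniformly, almost surely. Then $E_n^a\to E^a$ uniformly.

Suppose that the word $1^{\nu_1}\cdots(m-1)^{\nu_{m-1}}$ is a subsequence of every word, and embed it greedily. Its breakpoints $nt_i^a$ satisfy
$$
t_i^a=m(\nu_1+\dots+\nu_i)/n+o(1)\qquad(i<m),
$$
uniformly in $\nu$. Set $t_m^a=1$. Appending as many copies of the letter $m$ as possible gives a common subsequence of length exactly
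$$
n/m+\sqrt{n/m}\,\min_aE_n^a(t^a).
$$
Since $t^a-t^1\to0$, this shows that $\limsup\widehat L_{n,m}\le Z_m$. Conversely, fix a strictly increasing partition $t$ and take $\nu_i=\lfloor n(t_i-t_{i-1})/m\rfloor$. This gives $\liminf\widehat L_{n,m}\ge\min_aE^a(t)$. Such partitions are dense, so (1) follows.

Theorem 1(a) says that $m^{1/6}(\sqrt r\,\widehat L_{n,m}-2\sqrt m)\Rightarrow\mathrm{TW}$. By (1), we can choose an increasing sequence $n(m)\ge m^5$ such that
$$
d_L\big(m^{1/6}\widehat L_{n(m),m},\,m^{1/6}Z_m\big)\le1/m.
$$
This proves the first assertion.

For the second assertion, take any sequence $m(n)\in[2,m_n]$. Every subsequence has a further subsequence along which $m(n)$ is constant or tends to infinity. In the first case, apply (1). In the second case, apply Theorem 1(a), the first assertion, and the translation invariance of $d_L$. ∎

**Proof of Corollary 3.** Call the $k$ given letters *frequent*. Deleting all other letters leaves independent uniform words on $k$ letters, with lengths $N+O_{\mathbb P}(\sqrt N)$. Section 7 applies to these words. It remains to bound the loss caused by the deletion.

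Let $\varphi(i)$ be the largest frequent letter not exceeding $i$, or the smallest frequent letter if there is none. The map $\varphi$ is nondecreasing.

Fix a non-frequent letter $i$, a word and a starting position. By the gambler's ruin formula, the probability that the count of $i$ ever exceeds the count of $\varphi(i)$ by $s$ or more is at most $(1-g)^s$. Take $s=3g^{-1}\log n$. The hypotheses imply $m-k\le n$ for large $n$. So by a union bound, with probability tending to one, no such excess occurs on any interval of any word.

On this event, each block of letters $i$ in a common subsequence can be replaced by letters $\varphi(i)$ taken from the same intervals, at a loss of at most $s$. The new subsequence is still common and weakly increasing. The total loss is at most $(m-k)s=o(\sqrt N\,k^{-2/3})$. ∎
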